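\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\newcommand{\Th}{\mathcal{T}}
\newcommand{\Tx}{\mathcal{T}_{\sharp}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Pirep}{\Pi_{\mathsf{rep}}}
\newcommand{\reppre}{(\Sigma,\Pirep)}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\RepTy}{\mathsf{RepTy}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sec}{\mathrm{Sec}}
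\newcommand{\Gpd}{\mathbf{Gpd}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\sY}{\mathbf{Y}}
\newcommand{\sD}{\mathbf{D}}
\newcommand{\sA}{\mathbf{A}}
\newcommand{\sR}{\mathbf{R}}
\newcommand{\sB}{\mathbf{B}}
\newcommand{\sE}{\mathbf{E}}
\newcommand{\eqY}{\mathbf{eq}}
\newcommand{\ob}{\mathbf{ob}}
\newcommand{\ihom}{\mathbf{hom}}
\newcommand{\eqhom}{\mathbf{eqhom}}
\newcommand{\ity}{\mathbf{ity}}
\newcommand{\itm}{\mathbf{itm}}
\newcommand{\iId}{\mathbf{iId}}
\newcommand{\irefl}{\mathbf{irefl}}

\title[Embedding externally univalent theories]{Embedding externally univalent theories\\ into homotopy type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A second-order generalized algebraic theory is externally univalent when its generic model has weakly stable identity types that agree with the homotopy relations of the theory.
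Bocquet conjectured that these identity types can always be strictified, and that the generic model always embeds into a model of Homotopy Type Theory, essentially surjectively or even bijectively on terms.

We refute all three conjectures with a single finite theory.
It has an uninhabited closed type that becomes inhabited as soon as transport commutes with substitution.
We then prove the first two conjectures for a large class of theories.
This class contains all theories without equations, all first-order theories, and dependent type theories with judgmental rules for $\Sigma$-types, $\Pi$-types, identity types, booleans and natural numbers.
The third conjecture fails already for the theory of identity types.
\end{abstract}

\maketitle

\section{Introduction}

Homotopy Type Theory (HoTT) is a convenient language for working with structures up to equivalence.
To use it as a metalanguage for some theory, we need to know that it is conservative: whatever HoTT constructs in a univalent model of the theory should be expressible in the theory itself.
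The corresponding fact about strict equality is the Yoneda lemma, which embeds any theory into a presheaf model of extensional type theory.
This embedding underlies many proofs of canonicity and normalization.

Bocquet \cite{Boc22} formulated the homotopical version of this problem for second-order generalized algebraic theories (SOGATs).
A SOGAT $\Th$ is identified with a category with families (CwF) that contains its generic model.
It is \emph{externally univalent} when this CwF has weakly stable identity types that agree with given homotopy relations, such as isomorphisms of objects or equivalences of types.
He proved external univalence for categories and for many type theories, and conjectured that every externally univalent $\Th$ has the following properties \cite[\S9.2, \S9.3]{Boc22}.
\begin{description}
\item[Strictification] There is a morphism from $\Th$ to a CwF with strictly stable identity types that weakly preserves identity types and is essentially surjective on types and terms.
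\item[Weak embedding] There is a univalent internal model $\Th \to \CC$ in a model $\CC$ of HoTT that is essentially surjective on terms.
\item[Strict embedding] There is such an internal model that is bijective on terms.
\end{description}
These morphisms have to preserve the equations and the binders of $\Th$ on the nose.
This requirement is what separates the conjectures from the $\infty$-categorical Yoneda lemma.

We prove the following results.
\begin{itemize}
\item All three conjectures are false (Theorem~\ref{thm:counterexample}).
The counterexample is a finite signature, and the argument applies to every variant of HoTT.
\item Strictification and weak embedding hold for every externally univalent SOGAT with a \emph{regular} presentation (Theorem~\ref{thm:main}).
Such a presentation may contain arbitrary equations that do not involve binders, arbitrary sorts and operations, and the usual computation rules of type formers.
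This covers all the theories shown to be externally univalent in \cite[\S8]{Boc22}.
\item Strict embedding fails for the theory $\Th_{\Id}$ of weak identity types, which has no equations (Theorem~\ref{thm:bijective}).
Thus the previous result cannot be improved to bijectivity on terms.
\end{itemize}
In particular, the three conjectures are all decided for $\Th_{\Id}$, and the first two are proven for Martin-L\"of type theory with its judgmental rules.

\subsection*{Example: transport with a parameter}

The obstruction can be seen in a small situation.
Take an operation $f(d,y)$ that satisfies $f(d,y_0) = f(d,y_1)$, and a path from $d_0$ to $d_1$.
Path induction provides a family of homotopies $\Phi(y)$ from $f(d_0,y)$ to $f(d_1,y)$.
If the eliminator commutes with substitution, then $\Phi(y_0) = \Phi(y_1)$ holds strictly.
A weakly stable eliminator gives no such equation.

When $y$ ranges over a representable sort, an equation of the theory can quantify over all families $\Phi$.
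It can then impose that $\Phi(y_0)$ and $\Phi(y_1)$ are two specified points $b_0$ and $b_1$ of a contractible type.
A stable eliminator makes these two points strictly equal.
This trivializes any loop obtained by gluing $b_0$ to $b_1$.

\subsection*{Related work}

\subsubsection*{Strictification}
Hofmann's splitting \cite{Hof94} applies to type formers with a universal property.
Weakly stable identity types can be strictified using local universes \cite{LW15,OS26}, which need dependent products that a SOGAT usually lacks.
They can also be strictified using generic contexts \cite{Boc21}, which apply to first-order theories without equations.
Our counterexample shows that no method applies to all SOGATs, even if the theory may be replaced along a weak equivalence out of it.

\subsubsection*{Internal language theorems}
The conjectures of Kapulkin and Lumsdaine \cite{KL18} compare models of type theory with structured $\infty$-categories.
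They have been established for finite limits \cite{KS19,NU22}, for dependent products \cite{NU22,Che25,Pet26}, and recently for univalent universes \cite{Mar26,Pet26}.
These are equivalences of homotopy theories, so they relate a given model to a strict model of HoTT by a zigzag.
We ask for a single strict morphism out of a CwF with restricted $\Pi$-types, which need not be cofibrant.
We show that a zigzag always exists in this setting (Remark~\ref{rem:zigzag}), whereas a single morphism may not.

\subsubsection*{Resolutions and spans}
Our models of HoTT are those of Shulman \cite{Shu19}.
They were combined with the Yoneda embedding by Cherradi \cite{Che22}.
Section~\ref{sec:yoneda} adapts the simplicial resolutions of Dwyer and Kan \cite{DK80}, and is close in spirit to the use of pro-objects in \cite{BHH17} and to Bocquet's strict Rezk completions \cite{Boc23}.
Section~\ref{sec:spans} is a gluing construction in the style of \cite{Shu15,KL21}.
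The idea of replacing a functor that weakly preserves $\Pi$-types by a span of strict ones appears in \cite{Che25}.
The additional step taken here is to construct a section of one leg of that span in the presence of equations.

\section{Background}\label{sec:background}

We work in ZFC, and all SOGATs are small.
Sections~\ref{sec:yoneda} to~\ref{sec:applications} also assume a proper class of inaccessible cardinals.

\subsection{Theories}

We use the definitions of \cite{Boc22}.
A \emph{$\reppre$-CwF} is a CwF with $\Unit$- and $\Sigma$-types, a family of \emph{representable} types that also has $\Unit$- and $\Sigma$-types, and $\Pi$-types with representable domains.
These type formers satisfy $\beta$ and $\eta$, and morphisms preserve them strictly.
A \emph{display map} is a map isomorphic to a projection $\Gamma.A \to \Gamma$.

A \emph{SOGAT} is a $\reppre$-CwF $\Th$ presented by a signature of sorts, representable sorts, operations, and equations between terms.
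A morphism $\Th \to \CC$, also called an \emph{internal model}, is the same as an interpretation of the signature in $\CC$.
Every context of $\Th$ is isomorphic to a closed type.
Every type is built from instances of the sorts using $\Unit$, $\Sigma$ and $\Pirep$.
The theory $\Th_{\mathbf{Cat}}$ of categories has sorts $\ob$, $\ihom$ and $\eqhom$, the last of which reflects into strict equality.
The theory $\Th_{\Id}$ has a sort $\ity$, a representable sort $\itm(A)$, and operations for identity types $\iId$ with a propositional computation rule.

Identity types in a CwF have a based eliminator $\J$ and a propositional computation rule $\J_\beta$.
They are \emph{strictly stable} when all of this structure commutes with substitution.
They are \emph{weakly stable} when $\Id(x,-)$ and $\refl$ are chosen separately for each term $\Gamma \vdash x : A$, and $\J$ and $\J_\beta$ are chosen separately for each substitution $\Delta \to \Gamma$ and each elimination problem over $\Delta$.
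\emph{Function extensionality} says that the types $(g : \Pi(X,B)) \times ((x : X) \to \Id(f(x),g(x)))$ are contractible.

\emph{Homotopy relations} on $\Th$ consist of a reflexive type-valued relation $\sim$ on each sort.
An internal model is \emph{univalent} when the types $(y : S) \times (x \sim y)$ are contractible for all sorts $S$.
The theory is \emph{externally univalent} when it has weakly stable identity types with function extensionality for which $\id : \Th \to \Th$ is univalent.
A morphism $G$ is \emph{essentially surjective on terms} when every term of $GA$ over $G\Gamma$ is identified with the image of a term of $A$.

\subsection{Localization}

Let $\Th$ be externally univalent.
Take display maps as fibrations and homotopy equivalences as weak equivalences.
Then $\Th$ is a path category \cite{vdB18,OS26}, that is, a category of fibrant objects whose trivial fibrations have sections.
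The trivial fibrations are the display maps of contractible types.
We write $L\Th$ for its $\infty$-categorical localization.
A functor between categories of fibrant objects is \emph{exact} if it preserves the terminal object, fibrations, trivial fibrations, and pullbacks of fibrations.

\begin{prop}[{\cite[\S7.5, \S7.6]{Cis19}}]\label{prop:localization}
The $\infty$-category $L\Th$ has finite limits, and $\Th \to L\Th$ preserves the terminal object and pullbacks of display maps.
Exact functors induce left exact functors between localizations.
The slice $L\Th/\Gamma$ is the localization of the category of display maps over $\Gamma$.
\qed
\end{prop}

In the homotopy category of a path category, morphisms are homotopy classes of maps \cite{vdBM18}.
Hence the components of the space of sections of $\Gamma.A \to \Gamma$ in $L\Th$ are the terms of $A$ up to identification.

\begin{lem}\label{lem:pi}
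The $\Pirep$-types of $\Th$ are dependent products in $L\Th$.
\end{lem}
\begin{proof}
For a representable $X$ over $\Gamma$, the functor $\Pi(X,-)$ is right adjoint to weakening on the categories of display maps.
By function extensionality it preserves contractible families, so both adjoints are exact.
The adjunction therefore descends to the localizations \cite[Proposition 7.1.14]{Cis19}, which are the slices of $L\Th$.
\end{proof}

\subsection{Models of HoTT}

\begin{thm}[\cite{Shu19}]\label{thm:shulman}
Let $\CE$ be the category of simplicial presheaves on a small simplicial category, with the injective model structure.
Its fibrations are closed under dependent products along fibrations.
They are the display maps of a CwF $\CC$ that models Martin-L\"of type theory with $\Sigma$-types, $\Pi$-types, function extensionality, strictly stable identity types, natural numbers, pushouts and univalent universes.
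For every sufficiently large inaccessible $\kappa$, there is a fibrant univalent universe $\mathsf{El} \to U_\kappa$, closed under $\Sigma$, $\Pi$ and $\Id$, of which every relatively $\kappa$-presentable fibration is a pullback.
\qed
\end{thm}

This is what ``model of HoTT'' means in our positive results.
We restrict $\CC$ to fibrant contexts, and see it as a $\reppre$-CwF in which all types are representable.
In $\CE$, the cofibrations are the monomorphisms and the weak equivalences are levelwise.

\section{A theory that cannot be embedded}\label{sec:counterexample}

\subsection{The signature}

\begin{defi}
The SOGAT $\Tx$ extends $\Th_{\mathbf{Cat}}$ as follows.
It has the additional sorts
\[
\sY : \RepTy, \quad \eqY : \sY \to \sY \to \Ty, \quad \sD : \Ty, \quad \sA : \Ty, \quad \sR : \sA \to \sA \to \Ty.
\]
The sort $\eqY$ has a reflexivity operation and the equation $\eqY(y,y') \to y = y'$.
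The sort $\sR$ has operations of reflexivity $r$, symmetry and transitivity, without equations.
There are constants $y_0,y_1 : \sY$ and $d_0,d_1 : \sD$, and operations
\[
f : \sD \to \sY \to \sA, \qquad \bar f : (d,d' : \sD)\,(y : \sY) \to \sR(f(d,y),f(d',y)),
\]
subject to
\begin{align}
& (d : \sD) \to f(d,y_0) = f(d,y_1), \label{eq:f} \\
& \big(\Phi : (y : \sY) \to \sR(f(d_0,y),f(d_1,y))\big)\,(y : \sY) \to \Phi(y) = \bar f(d_0,d_1,y). \label{eq:rigid}
\end{align}
Let $\sB \triangleq \sR(f(d_0,y_0),f(d_1,y_0))$.
By \eqref{eq:f}, both terms $b_i \triangleq \bar f(d_0,d_1,y_i)$ have type $\sB$.
Finally, there are operations
\[
\pi : \sB \to \ob, \qquad \bar\pi : (b,b' : \sB) \to \ihom(\pi(b),\pi(b')),
\]
subject to
\[
\bar\pi(b,b) = \id, \qquad \bar\pi(b',b'') \circ \bar\pi(b,b') = \bar\pi(b,b''), \qquad \pi(b_0) = \pi(b_1).
\]

The homotopy relation is isomorphism on $\ob$, $\eqhom$ on $\ihom$, $\eqY$ on $\sY$ and $\sR$ on $\sA$.
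It is $\Unit$ on $\eqhom$, $\eqY$, $\sD$ and $\sR$.
We write $\sE$ for the closed type $\eqhom(\bar\pi(b_0,b_1),\id)$.
\end{defi}

\begin{lem}\label{lem:empty}
The type $\sE$ has no closed term in $\Tx$.
\end{lem}
\begin{proof}
We interpret $\Tx$ in the presheaf topos of reflexive graphs, with all types representable.
Let $\sY$ be the graph with two vertices $y_0,y_1$ and one non-degenerate edge from $y_0$ to $y_1$.
Let $\ell : \sY \to W$ be the quotient that identifies its vertices.
Let $\sD = \{d_0,d_1\}$ be discrete, and put
\[
\sA = \sD \times W, \qquad f(d,y) = (d,\ell y), \qquad \sR = \sA + (\sD \times \sD \times \sY).
\]
The map $\sR \to \sA \times \sA$ is the diagonal on the first summand, and sends $(d,d',y)$ to $(f(d,y),f(d',y))$.
The two inclusions interpret $r$ and $\bar f$.
Symmetry exchanges $d$ and $d'$.
For transitivity, the first summand acts as a unit, and $(d,d',y)$ composed with $(d',d'',y')$ is $(d,d'',y)$.
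The sorts $\eqY$ and $\eqhom$ are interpreted by equality.

Equation \eqref{eq:f} holds.
Equation \eqref{eq:rigid} says that every map $\Phi : \Theta \times \sY \to \sY$ over $W$ is the projection.
For each vertex $\theta$, the map $\Phi(\theta,-)$ must fix the non-degenerate edge, as this is the only edge over the non-degenerate loop of $W$.
So $\Phi$ agrees with the projection on vertices.
This suffices, since edges of $\sY$ are determined by their endpoints.

The graph $\sB$ is the discrete graph $\{b_0,b_1\}$.
Interpret the category as the group $\mathbb{Z}/2$, and put $\bar\pi(b_i,b_j) = i + j$.
The remaining equations hold, and $\sE$ is empty.
\end{proof}

\begin{lem}\label{lem:collapse}
Let $\CC$ be a $\reppre$-CwF with strictly stable identity types.
Let $G : \Tx \to \CC$ be a morphism such that $\Id(Gd_0,Gd_1)$ has a closed term $e$.
Then $G\sE$ has a closed term.
\end{lem}
\begin{proof}
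We leave $G$ implicit.
For $y : \sY$, let $\Phi(y)$ be the transport of $r(f(d_0,y))$ along $e$ in the family $d \mapsto \sR(f(d_0,y),f(d,y))$.
By \eqref{eq:f}, substituting $y_0$ or $y_1$ for $y$ gives the same family and the same starting element.
Since $\J$ commutes with substitution, $\Phi(y_0) = \Phi(y_1)$.
Applying \eqref{eq:rigid} to $\lambda y.\,\Phi(y)$ gives $b_0 = b_1$.
Therefore $\bar\pi(b_0,b_1) = \bar\pi(b_0,b_0) = \id$, and reflexivity inhabits $\sE$.
\end{proof}

\subsection{The groupoid model}

It remains to prove that $\Tx$ is externally univalent.
We use a version of the groupoid model \cite{HS98} in which the objects are the terms of $\Tx$.

\begin{constr}
We define a $\reppre$-CwF $\Gpd(\Tx)$ with a projection morphism to $\Tx$.
\begin{itemize}
\item A context is a context $\Gamma$ of $\Tx$ together with, naturally in $\Theta \in \Tx$, a groupoid whose objects are the substitutions $\gamma : \Theta \to \Gamma$.
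\item A type is a type $A$ of $\Tx$ together with, naturally in $\Theta$, a displayed groupoid whose objects over $\gamma$ are the terms of $A[\gamma]$.
We require the \emph{lifting property}: for every $p : \gamma \to \gamma'$ and every $a$ over $\gamma$, some morphism over $p$ has domain $a$.
The lifts need not be natural in $\Theta$.
\item Substitutions and terms are those of $\Tx$, equipped with a natural and functorial action on morphisms.
\item A representable type is a representable type $X$ of $\Tx$ with a number $n$ and an isomorphism $X \cong \sY^n$.
Over any $p$, there is exactly one morphism between two elements with the same image in $\sY^n$, and none between other elements.
\end{itemize}
Context extension, $\Unit$ and $\Sigma$ are given by total groupoids.
At stage $\Theta$, a morphism $g \to g'$ over $p$ in $\Pi(X,B)$ is a morphism $g(y) \to g'(y)$ over $(p,\id_y)$ in $B$ at stage $\Theta.(y : \sY^n)$.
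The lifting property is inherited from $B$.
The universal property of $\Pi(X,B)$ follows from the Yoneda lemma, because the variable $y$ is the generic element of $\sY^n$.
\end{constr}

\begin{lem}
The projection $\Gpd(\Tx) \to \Tx$ has a section.
\end{lem}
\begin{proof}
We interpret the signature, starting with the morphisms of each sort at a stage $\Theta$.
\begin{itemize}
\item The sort $\sY$ has only identities.
\item A morphism $x \to x'$ in $\ob$ is an invertible term of $\ihom(x,x')$.
\item In $\ihom$, there is one morphism $g \to g'$ over $(u,v)$ if $v \circ g = g' \circ u$, and none otherwise.
\item In $\sA$, there is one morphism $a \to a'$ if $\sR(a,a')$ is inhabited, and none otherwise.
\item The sorts $\sD$, $\eqY$, $\sR$ and $\eqhom$ are \emph{codiscrete}: there is exactly one morphism between any two elements over any morphism of the base.
\end{itemize}
The lifting property holds for $\ihom$ by conjugation, for $\sR$ by symmetry and transitivity, and for $\eqhom$ by conjugation and reflection.
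It is immediate for the other sorts, whose bases have only identities.

Constants, and operations with a codiscrete result, have a unique action on morphisms.
Identities and composition preserve commutative squares.
The operation $f$ acts on morphisms because of $\bar f$.
The operation $\pi$ sends the unique morphism $b \to b'$ to $\bar\pi(b,b')$; this is invertible and functorial by the equations for $\bar\pi$.
The action of $\bar\pi$ on $(b,b') \to (c,c')$ requires a square to commute, and both of its composites are $\bar\pi(b,c')$.

For each equation, we have to check that its two sides act in the same way on morphisms.
This is automatic in every sort other than $\ob$, since a morphism of such a sort is determined by its endpoints and its base.
The only equation in $\ob$ is $\pi(b_0) = \pi(b_1)$.
Its context is empty, so the only morphism to consider is an identity.
\end{proof}

We use this section to equip every type of $\Tx$ with morphisms.
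A morphism is \emph{vertical} if it lies over an identity.
A type is \emph{trivial} if, for every $\gamma : \Theta \to \Gamma$, its elements and vertical morphisms over $\gamma$ form a contractible groupoid.
By the lifting property, a trivial type is codiscrete.
Trivial types are closed under substitution, isomorphism, $\Sigma$ and $\Pirep$.

\begin{lem}\label{lem:groupoid-J}\hfill
\begin{enumerate}
\item Let $S$ be a trivial type over $\Delta$ with a term $s$, let $P$ be a type over $\Delta.S$, and let $d : P(s)$.
Then there are a term $j$ of $P$ and a vertical morphism $d \to j(s)$.
\item Let $I(x,y)$ be a type over $x,y : A$ with a term of $I(x,x)$.
If there is a vertical morphism $a \to a'$, then $I(a,a')$ is inhabited.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), at stage $\Delta.(z : S)$ there is a unique vertical morphism $s \to z$.
Lift it to a morphism $d \to j(z)$ in $P$.
Substituting $s$ for $z$ turns $s \to z$ into an identity, so it turns the lift into a vertical morphism.
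For (2), lift $(a,a) \to (a,a')$, starting from the given element of $I(a,a)$.
\end{proof}

\begin{prop}\label{prop:univalent}
The theory $\Tx$ is externally univalent.
\end{prop}
\begin{proof}
By induction on types, we construct $\Id_A(x,y)$ and $\refl : \Id_A(x,x)$ such that the singleton type $(y : A) \times \Id_A(x,y)$ is trivial.
\begin{description}
\item[Case of a sort] We take the homotopy relation.
For a codiscrete sort, the singleton is codiscrete and contains $x$.
For $\sY$ and $\ihom$, reflection forces $y = x$, and the second component is codiscrete.
For $\sA$, any two elements related to $x$ are related to each other.
For $\ob$, the only morphism from $(y,u)$ to $(y',u')$ is $u' \circ u^{-1}$.
\item[Case $\Unit$] We take $\Unit$.
\item[Case $\Pi(X,B)$] We take $\Id(g,g') \triangleq (x : X) \to \Id_B(g(x),g'(x))$.
Its singleton is isomorphic to a $\Pirep$-type of singletons of $B$.
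\item[Case $\Sigma(A,B)$] Apply Lemma~\ref{lem:groupoid-J}(1) to the singleton of $A$.
This gives $\tau(q,b) : B(a')$ for $q : \Id_A(a,a')$ and $b : B(a)$, with a vertical morphism $b \to \tau(\refl,b)$.
We take
\[ \Id((a,b),(a',b')) \triangleq (q : \Id_A(a,a')) \times \Id_B(\tau(q,b),b'). \]
Lemma~\ref{lem:groupoid-J}(2) provides reflexivity.
The singleton is isomorphic to a $\Sigma$-type of singletons of $A$ and of $B$.
\end{description}

Parts (1) and (2) of Lemma~\ref{lem:groupoid-J} now give $\J$ and $\J_\beta$, over any substitution $\Delta \to \Gamma$.
A trivial type has an element, and by part (2) any two of its elements are identified.
So trivial types are contractible.
The types that occur in the definitions of function extensionality and of univalence are trivial, which completes the proof.
\end{proof}

\begin{thm}\label{thm:counterexample}
The finite SOGAT $\Tx$ is externally univalent.
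No morphism from $\Tx$ to a $\reppre$-CwF with strictly stable identity types is essentially surjective on terms, provided that it is univalent or weakly preserves identity types.
In particular, the strictification, weak embedding and strict embedding conjectures are all false.
\end{thm}
\begin{proof}
External univalence is Proposition~\ref{prop:univalent}.
The homotopy relation on $\sD$ is $\Unit$, so either hypothesis provides an identification between the images of $d_0$ and $d_1$.
The image of $\sE$ is then inhabited by Lemma~\ref{lem:collapse}, while $\sE$ is not by Lemma~\ref{lem:empty}.
\end{proof}

\section{Bijectivity on terms}\label{sec:bijective}

The strict embedding conjecture also fails for a second reason, which does not involve any equation.
Path induction on a function depends on all of its values, and $\Th_{\Id}$ has no way to forget that dependency.

\begin{thm}\label{thm:bijective}
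Let $\CC$ be a $\reppre$-CwF with strictly stable identity types and function extensionality.
No univalent internal model $G : \Th_{\Id} \to \CC$ is bijective on terms.
In particular, the identity types that witness external univalence of $\Th_{\Id}$ cannot be chosen strictly stable.
\end{thm}
\begin{proof}
Consider the context
\[
\Gamma \triangleq \big(N,A : \ity,\ a : \itm(A),\ \beta : \itm(N) \to \itm(A),\ h : (n : \itm(N)) \to \itm(\iId(a,\beta(n)))\big).
\]
By univalence and function extensionality, $h$ determines an identification $e$ from $\lambda n.\,a$ to $\beta$ in $\CC$.
For $y : \itm(A) \to \itm(A)$ and $n : \itm(N)$, transport $\irefl$ along $e$ in the family $\delta \mapsto \itm(\iId(y(a),y(\delta(n))))$.
We obtain
\[ \Phi(y,n) : \itm(\iId(y(a),y(\beta(n)))). \]
When $y = \lambda x.\,a$, no argument of this transport depends on $n$.
Thus
\begin{equation}\label{eq:constant}
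\Phi(\lambda x.\,a,\ n) = \Phi(\lambda x.\,a,\ n')
\end{equation}
for variables $n,n'$.
If $G$ were bijective on terms, then $\Th_{\Id}$ would have a term $\Phi$ satisfying \eqref{eq:constant}.

We refute this in the presheaf topos of arrows between simplicial sets.
Let $u$ be the subterminal object $(\emptyset \to \Delta^0)$, and let $I$ be the identity arrow of $\Delta^1$.
We interpret $\ity$ by a universe, and add an exceptional element over $u$ to every type:
\[ \itm(X) \triangleq X + u, \qquad \iId(X,x,x') \triangleq (x = x'), \qquad \irefl \triangleq \inl\,\star. \]
The eliminator returns its base case on $\inl\,\star$, and returns $\inr\,\star$ on $\inr\,\star$.
Its computation rule holds strictly, so it is witnessed by $\inl\,\star$.

Take $N = 1$, $A = I$ and $a = \inl\,0$, and put
\[ \beta(\inl\,\star) = \inl\,0, \quad \beta(\inr\,\star) = \inl\,1, \quad h(\inl\,\star) = \inl\,\star, \quad h(\inr\,\star) = \inr\,\star. \]
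For $t : I$, put $y_t(\inl\,i) = \inl(\min(t,i))$ and $y_t(\inr\,\star) = \inl\,0$.
Then $y_0 = \lambda x.\,a$.

Over $I \times u$, the element $\Phi(y_t,\inr\,\star)$ belongs to $(0 = t) + u$.
As $I \times u$ is connected, it lies in the same summand for all $t$.
At $t = 1$ the left summand is empty, so $\Phi(y_0,\inr\,\star)$ lies in the right summand.
On the other hand, $\Phi(y_0,\inl\,\star)$ is a global element of $1 + u$.
It lies in the left summand, because $1$ is connected and has no map to $u$.
Since $u$ is not initial, this contradicts \eqref{eq:constant}.
\end{proof}

\section{An exact Yoneda embedding}\label{sec:yoneda}

We now turn to the positive results, and fix an externally univalent SOGAT $\Th$.
In this section we present the Yoneda embedding of $L\Th$ by an exact functor.
This functor preserves $\Pirep$-types only up to equivalence.

\subsection{Algebras}

An \emph{algebra} is a functor $N : \Th \to \mathbf{Set}$ that preserves the terminal object and pullbacks of display maps.
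Algebras form a locally finitely presentable category, in which limits and filtered colimits are pointwise.
We write $h_\Gamma$ for the algebra $\Th(\Gamma,-)$, and $N(A;\gamma)$ for the fiber of $N(\Gamma.A)$ over $\gamma \in N(\Gamma)$.
Two elements of this fiber are \emph{identified} if the corresponding fiber of $\Id_A$ is non-empty.

\begin{defi}
A map of algebras $\varphi : N \to N'$ is
\begin{itemize}
\item a \emph{trivial fibration} if all maps $N(A;\gamma) \to N'(A;\varphi\gamma)$ are surjective;
\item a \emph{fibration} if they are surjective whenever $A$ is contractible;
\item a \emph{weak equivalence} if they are all surjective up to identification.
\end{itemize}
\end{defi}

The first two classes are defined by lifting properties against maps $h_\Gamma \to h_{\Gamma.A}$.
In particular, they are closed under pullback and composition.

\begin{lem}\label{lem:algebras}
Let $\varphi : N \to N'$ and $\psi : N' \to N''$ be maps of algebras.
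\begin{enumerate}
\item If $\varphi$ is a fibration and a weak equivalence, then it is a trivial fibration.
\item If $\psi$ is a trivial fibration and $\psi\varphi$ is a weak equivalence, then $\varphi$ is a weak equivalence.
\item If $\varphi$ and $\psi\varphi$ are weak equivalences, then so is $\psi$.
\item A transfinite composite $h_\Theta \to N$ of pushouts of maps $h_\Gamma \to h_{\Gamma.A}$, with $A$ contractible, is a weak equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), given $a'$, choose $a$ and an identification $q$ from $\varphi a$ to $a'$.
The pair $(a',q)$ belongs to a contractible singleton type, so it lifts.

For (2), given $a'$, choose $a$ such that $\psi\varphi a$ is identified with $\psi a'$, and lift this identification along $\psi$.

For (3), take $\gamma \in N'(\Gamma)$ and $a'' \in N''(A;\psi\gamma)$.
Since $\Gamma$ is isomorphic to a closed type, there are $\gamma_0 \in N(\Gamma)$ and an identification $q$ from $\varphi\gamma_0$ to $\gamma$.
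The transport of $a''$ backwards along $\psi q$ is identified with $\psi\varphi a_0$ for some $a_0$.
Let $a'$ be the transport of $\varphi a_0$ along $q$.
The two transports, and the proofs that they are inverse equivalences, are terms of $\Th$.
Hence $\psi a'$ is identified with $a''$.

For (4), $N$ is the filtered colimit of its finite subcomplexes \cite{MRV14}.
These have the form $h_{\Theta.K}$ with $K$ contractible.
So an element of $N(A;\gamma)$, with $\gamma : \Theta \to \Gamma$, comes from a term $k : K \vdash a(k) : A[\gamma]$.
This term is identified with its value at the center of $K$, which belongs to $h_\Theta$.
\end{proof}

\subsection{Resolutions}

\begin{lem}\label{lem:resolution}
There is a functor $M : \Th^{\mathrm{op}} \times \Th \to \mathbf{sSet}$ such that each $M(\Theta,-)$ is an exact functor into Kan complexes, and such that $M(\Theta,X) \simeq \Map_{L\Th}(\Theta,X)$ naturally in both variables.
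\end{lem}
\begin{proof}
We apply the small object argument in simplicial algebras to the constant object $h_\Theta$.
The generating maps are the pushout-products of $h_\Gamma \to h_{\Gamma.A}$, for $A$ contractible, with the inclusions $\partial\Delta^n \to \Delta^n$.
We obtain a map $h_\Theta \to M(\Theta,-)$, functorially in $\Theta$, such that $M(\Theta,-)$ sends contractible types to trivial Kan fibrations.

Fix $\Theta$.
For a simplicial set $K$, let $M^K$ be the algebra $X \mapsto \mathbf{sSet}(K,M(\Theta,X))$.
Then $M^{K'} \to M^{K}$ is a fibration for every inclusion $K \subseteq K'$.
In each simplicial degree, a generating map is a finite composite of pushouts of $h_\Gamma \to h_{\Gamma.A}$.
So $h_\Theta \to M^{\Delta^n}$ is a weak equivalence, by Lemma~\ref{lem:algebras}(4).

We show by induction on $n$ that $M^{\Delta^n} \to M^{\Lambda^n_k}$ is a trivial fibration.
The horn $\Lambda^n_k$ is obtained from its vertex $k$ by filling horns of lower dimension, so $M^{\Lambda^n_k} \to M^{\Delta^0}$ is a trivial fibration.
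By Lemma~\ref{lem:algebras}(2), $h_\Theta \to M^{\Lambda^n_k}$ is a weak equivalence.
Parts (3) and (1) of the same lemma complete the induction.
This says that $M(\Theta,-)$ sends every display map to a Kan fibration, so it is exact.

By Proposition~\ref{prop:localization}, $M(\Theta,-)$ induces a left exact functor on $L\Th$.
The functor $\Map_{L\Th}(\Theta,-)$ is the reflection of $h_\Theta$ into the space-valued functors that invert weak equivalences.
Hence $h_\Theta \to M(\Theta,-)$ induces a transformation
\[ \alpha : \Map_{L\Th}(\Theta,-) \to M(\Theta,-), \]
naturally in $\Theta$.

Take a map $Z \to X$ in $L\Th$ and a point $x : \Theta \to X$.
We claim that $\alpha$ is surjective on the components of the homotopy fibers over $x$.
By left exactness we can pull back along $x$, and so assume that $X = \Theta$, $x = \id$ and $Z = \Theta.A$.
The homotopy fiber in $M(\Theta,-)$ is then the strict fiber.
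Each of its vertices is identified with a term of $A$, since $h_\Theta \to M^{\Delta^0}$ is a weak equivalence.
Identified vertices lie in the same component, because exact functors preserve path objects.
This proves the claim.

Apply the claim to the diagonals $X \to X^{S^{n-1}}$ for $n \ge 0$, where $S^{-1} = \emptyset$.
It shows that $\alpha_X$ has the lifting property up to homotopy against all inclusions $S^{n-1} \to D^n$.
Thus $\alpha_X$ is an equivalence.
\end{proof}

Let $\Th_\Delta$ be the hammock localization of $\Th$, with its functor $u : \Th \to \Th_\Delta$.
From now on, $\CE$ is the category of simplicial presheaves on $\Th_\Delta$, and $\CC$ is its model of HoTT from Theorem~\ref{thm:shulman}.
The model category $\CE$ presents the $\infty$-category of presheaves on $L\Th$ \cite[Proposition 4.2.4.4]{Lur09}.

\begin{prop}\label{prop:yoneda}
There is an exact functor $F$ from $\Th$ to the fibrant objects of $\CE$ that presents the Yoneda embedding of $L\Th$.
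The comparison maps $F(\Pi(X,B)) \to \Pi(FX,FB)$ are weak equivalences.
\end{prop}
\begin{proof}
The assignment $X \mapsto M(-,X)$ is an exact functor into the projectively fibrant simplicial presheaves on $\Th$.
We compose it with two right Quillen functors.

The first is the cobar construction, given by $(DP)(\Theta) = \operatorname{holim}_{(\Th/\Theta)^{\mathrm{op}}} P$; see \cite[Chapter XI]{BK72} and \cite{Shu19}.
Its left adjoint, the bar construction, preserves levelwise weak equivalences and sends monomorphisms to projective cofibrations.
So $D$ is right Quillen from the projective to the injective model structure.
For levelwise fibrant $P$, the map $P \to DP$ is a weak equivalence, as $\Th/\Theta$ has a terminal object.

The second is the right Kan extension $u_*$.
It is right Quillen for the injective model structures, because restriction $u^*$ preserves monomorphisms and weak equivalences.

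Put $FX \triangleq u_* D M(-,X)$; this functor is exact.
By Lemma~\ref{lem:resolution}, $M(-,X)$ is naturally equivalent to the restriction of the presheaf represented by $X$ in $L\Th$.
Restriction along a localization is fully faithful, so the derived functor of $u_*$ recovers that presheaf.
The last statement follows from Lemma~\ref{lem:pi}, since the Yoneda embedding preserves the dependent products that exist.
\end{proof}

\section{The model of spans}\label{sec:spans}

We next construct a $\reppre$-CwF $\CS$ over $\Th$ whose objects are contexts $\Gamma$ equipped with a replacement of $F\Gamma$.
A section of $\CS \to \Th$ will choose these replacements so that $\Pirep$-types are preserved strictly.

\subsection{Spans}

An object $X$ of $\CS$ consists of a context $X_0$ of $\Th$, a fibrant object $X_1$ of $\CE$, and a fibration $X_R \to FX_0 \times X_1$ whose two \emph{legs} are weak equivalences.
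The legs are then trivial fibrations.
A morphism is a compatible triple of maps.
It is a \emph{display map} $A \to X$ when $A_0 \to X_0$ is a display map, $A_1 \to X_1$ is a fibration, and
\[ A_R \to X_R \times_{FX_0 \times X_1} (FA_0 \times A_1) \]
is a fibration.

We see this last fibration as a relation $A_R(r,a_0,a_1)$ over $r : X_R$.
The condition on the legs of $A$ says that it is a \emph{relational equivalence}: fixing either $a_0$ or $a_1$ leaves a contractible total space.
Since $F$ is exact, display maps are closed under composition and pullback, which are computed componentwise.

\begin{lem}
Let $B \to A \to X$ be display maps, with $A_0 \to X_0$ representable.
Then their dependent product exists in $\CS$ and is a display map.
Its first two components are the dependent products in $\Th$ and in $\CE$.
\end{lem}
\begin{proof}
Write $\mathsf{ev}$ for the image under $F$ of the application map.
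In the internal language of $\CE$, we relate $g_0 : F(\Pi(A_0,B_0))$ and $g_1 : \Pi(A_1,B_1)$ over $r$ by
\[ (a_0 : FA_0)\,(a_1 : A_1)\,(\rho : A_R(r,a_0,a_1)) \to B_R(\rho,\mathsf{ev}(g_0,a_0),g_1(a_1)). \]
This is a fibration.
Transposing each of the three components turns a map from $Z$ to this object over $X$ into a map $Z \times_X A \to B$ over $A$, and conversely.

The usual dependent product of relational equivalences is a relational equivalence between $\Pi(FA_0,FB_0)$ and $\Pi(A_1,B_1)$; see \cite{KL21} or \cite[\S6]{Boc22}.
Our relation is its pullback along the comparison map of Proposition~\ref{prop:yoneda}.
That map is a weak equivalence, so our relation is also a relational equivalence.
\end{proof}

\begin{constr}
We make $\CS$ into a $\reppre$-CwF by Hofmann's splitting \cite{Hof94}, performed over $\Th$.
A type over $X$ is a type $A$ over $X_0$ together with, for every $\sigma : Z \to X$, a display map $A_\sigma \to Z$ lying over the projection of $A[\sigma_0]$.
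We also ask for maps $A_\sigma \to A_{\id}$ that lie over the canonical maps of $\Th$ and exhibit $A_\sigma$ as a pullback, the map for $\sigma = \id$ being the identity.
Representable types are defined in the same way, starting from representable types of $\Th$.

Substitution is given by precomposition, the extended context is $A_{\id}$, and terms are its sections.
The value of a $\Sigma$- or $\Pirep$-type at $\sigma$ is obtained by applying a fixed choice of composites or dependent products to the values of its arguments at $\sigma$.
These type formers are therefore strictly stable, and $X \mapsto X_0$ is a morphism $\CS \to \Th$.
Every display map lying over a type $A$ of $\Th$ comes from a type of $\CS$ over $A$.
\end{constr}

\subsection{Lifting types and terms}

\begin{lem}\label{lem:lift-types}
For every $X \in \CS$, every type $A$ over $X_0$ lifts to a type over $X$.
The same holds for representable types.
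\end{lem}
\begin{proof}
Let $P = X_R \times_{FX_0} F(X_0.A)$.
Factor $P \to X_1$ as a weak equivalence $P \to A_1$ followed by a fibration.
Then factor
\[ P \to X_R \times_{FX_0 \times X_1} (F(X_0.A) \times A_1) \]
as a weak equivalence $P \to A_R$ followed by a fibration.
The projection $P \to F(X_0.A)$ is a trivial fibration, so both legs of $A_R$ are weak equivalences by two-out-of-three.
\end{proof}

To satisfy equations, we need to lift terms while keeping control over a part of the lift.

\begin{defi}
A \emph{piece} $Z$ of $X \in \CS$ consists of subobjects $Z_1 \subseteq X_1$ and $Z_R \subseteq X_R$ such that the right leg restricts to a weak equivalence $Z_R \to Z_1$.

Let $A \to X$ be a display map, and let $t$ be a section of $A_0 \to X_0$.
A \emph{lift of $t$ over $Z$} consists of maps $Z_1 \to A_1$ and $Z_R \to A_R$ over $X$ that commute with the right legs, and whose composite with the left leg is given by $Ft$.
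\end{defi}

The union of a chain of pieces is a piece.
By the gluing lemma, so is the union of two pieces whose intersection is a piece.

\begin{lem}\label{lem:lift-terms}
Every lift of $t$ over a piece extends to any larger piece.
In particular, $t$ lifts to a section of $A \to X$.
\end{lem}
\begin{proof}
Let $\bar A$ be the pullback of $A_R \to X_R \times_{FX_0} FA_0$ along the section given by $Ft$.
Then $\bar A \to X_R$ is a trivial fibration, and $\bar A \to X_R \times_{X_1} A_1$ is a fibration.
Write $\Sec$ for simplicial sets of maps over the relevant base.
The lifts over $Z$ are the vertices of
\[ \mathcal{L}(Z) \triangleq \Sec(Z_1,A_1) \times_{\Sec(Z_R,A_1)} \Sec(Z_R,\bar A). \]
The map $\Sec(Z_R,\bar A) \to \Sec(Z_R,A_1)$ is a Kan fibration with contractible domain.
The map $\Sec(Z_1,A_1) \to \Sec(Z_R,A_1)$ is a weak equivalence because $Z$ is a piece.
So $\mathcal{L}(Z)$ is contractible.

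For $Z \subseteq Z'$, the map $\mathcal{L}(Z') \to \mathcal{L}(Z)$ is a composite of two pullbacks.
One is a pullback of the restriction $\Sec(Z'_1,A_1) \to \Sec(Z_1,A_1)$.
The other is a pullback of the pullback-corner map of $Z_R \subseteq Z'_R$ and $\bar A \to X_R \times_{X_1} A_1$.
Both are Kan fibrations.
Hence $\mathcal{L}(Z') \to \mathcal{L}(Z)$ is a trivial Kan fibration, and is surjective.
The last statement is the case of the empty piece.
\end{proof}

\subsection{Lifting families}

Fix inaccessible cardinals $\kappa_0 < \kappa_1 < \cdots$ such that $\kappa_0$ is larger than the sizes of $\Th$, $\Th_\Delta$ and all $F\Gamma$, and is large enough for Theorem~\ref{thm:shulman}.
A type of $\CS$ is \emph{$i$-small} when the two fibrations that define it are relatively $\kappa_i$-presentable.
Such types are closed under substitution, $\Unit$, $\Sigma$ and $\Pirep$.

\begin{lem}\label{lem:lift-family}
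Let $\ity$ be a closed type of $\Th$, let $\itm$ be a representable type over it, and let $i \in \mathbb{N}$.
They have lifts to $\CS$, respectively $(i+1)$-small and $i$-small, with the following property.
Given an $i$-small type $B$ over $X$, a term $c : \ity$ over $X_0$ and an isomorphism $\itm(c) \cong B_0$, there are a lift $\tilde c$ of $c$ and an isomorphism $\itm(\tilde c) \cong B$ over the given one.
\end{lem}
\begin{proof}
Write $U = U_{\kappa_i}$.
Let $V$ be the type of triples $(c,A,\rho)$, where $c : F\ity$, $A : U$, and $\rho$ is a $U$-valued relational equivalence between $F\itm(c)$ and $\mathsf{El}(A)$.
The map $V \to F\ity \times U$ is a fibration, and by univalence $V \to F\ity$ is a trivial fibration.
Let $P \to V \times_U V$ be the simplicial path object of $V$ over $U$.

We lift $\ity$ to $(\ity,V,P)$.
The left leg sends a path from $v$ to $v'$ to the first component of $v$, and the right leg sends it to $v'$.
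Both are weak equivalences.
The map $P \to F\ity \times V$ is a fibration, since $V \times_U V \to F\ity \times V$ is a pullback of $V \to F\ity \times U$.
We lift $\itm$ using $\mathsf{El}(A)$ over $V$, and the relation $\rho$ of the first endpoint over $P$.
This is well defined because both endpoints have the same component $A$.

Now take $B$ and $c$.
Using the given isomorphism, we may assume that $B_0 = \itm(c)$.
Choose $b : X_1 \to U$ classifying $B_1$, and choose a map classifying $B_R$.
Together with $Fc$, they define $v : X_R \to V$, whose second component is $b\ell$ for the right leg $\ell : X_R \to X_1$.
As $\ell$ is a trivial fibration between cofibrant objects, it has a section $s$ and a homotopy from $\id$ to $s\ell$ over $X_1$.
This gives a homotopy $H : X_R \to P$ from $v$ to $vs\ell$.

Put $\tilde c = (c,vs,H)$.
The two components of $\itm(\tilde c)$ in $\CE$ are classified by $b$ and by the relation of $v$.
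They are therefore isomorphic to $B_1$ and $B_R$.
\end{proof}

\section{Proving the embedding}\label{sec:embedding}

\subsection{Regular presentations}

A signature is \emph{binder-free} if it is written without $\Pirep$-types.
It may have representable sorts and arbitrary equations.

\begin{defi}\label{def:regular}
A presentation of a SOGAT is \emph{regular} if it starts with a binder-free signature and continues with a well-ordered sequence of steps of the following kinds.
The data of each step is expressed using the earlier steps.
\begin{description}
\item[(R0)] A sort, a representable sort or an operation, without equations.
\item[(R1)] An operation $\Gamma \vdash t : A$ with one equation $t[m] = w$, where $m : \Delta \to \Gamma$ has a retraction.
\item[(R2)] A closed sort $\ity_i$ and a representable sort $\itm_i$ over it, at most once for each $i \in \mathbb{N}$.
\item[(R3)] An operation $\Gamma \vdash c : \ity_i$, with operations and equations that form an isomorphism $\itm_i(c) \cong B$.
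Here $B$ is built by $\Unit$, $\Sigma$ and $\Pirep$ from instances of $\itm_j$ for $j \le i$ and of $\ity_j$ for $j < i$.
\item[(R4)] A constant $N : \ity_i$ with \emph{constructors} for $\itm_i(N)$.
These are either two constants, or one constant and one unary operation $\mathsf{suc}$.
\item[(R5)] An \emph{eliminator} for such an $N$.
This is an operation $\theta : \Theta, n : \itm_i(N) \vdash e(\theta,n) : A$ with an equation $e(\theta,k) = w_k(\theta)$ for each constant constructor $k$.
If there is a constructor $\mathsf{suc}$, there is also an equation $e(\theta,\mathsf{suc}(n)) = s(\theta,n,e(\theta,n))$.
\end{description}
\end{defi}

The intermediate stages are not required to be externally univalent.
For (R4) and (R5), we need a replacement in which the constructors are injective, disjoint and well-founded.
Let $H$ be the endofunctor $Z \mapsto 1 + 1$ or $Z \mapsto 1 + Z$ of $\CE$, according to the case.

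\begin{lem}\label{lem:constructors}
Let $Q$ be an $H$-algebra.
There are an $H$-algebra $a : HZ \to Z$ and a map of algebras $Z \to Q$ such that:
\begin{itemize}
\item $Z \to Q$ is a trivial fibration in $\CE$, and $a$ is a monomorphism;
\item $Z$ is the union of a continuous increasing chain of subobjects $(Z_\beta)$, with $Z_0 = \emptyset$ and $a^{-1}(Z_{\beta+1}) \subseteq HZ_\beta$.
\end{itemize}
If $Q$ is $\kappa_0$-presentable, then so is $Z$.
\end{lem}
\begin{proof}
In the first case, factor $1 + 1 \to Q$ as a monomorphism followed by a trivial fibration, and use the chain $\emptyset \subseteq Z$.

In the second case, apply the small object argument in $H$-algebras to $\mathbb{N} \to Q$, using the free maps on a generating set of monomorphisms $K \subseteq K'$.
Attaching one cell to an algebra $Z'$ produces $Z' +_{\mathbb{N} \times K} (\mathbb{N} \times K')$.
Levelwise, this adds one free orbit of the successor for each element of $K' \setminus K$.
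So the structure map stays injective, and old elements acquire no new predecessors.
For the chain, add the numerals one at a time, and then, for each cell in turn, add the copies $\{j\} \times K'$ one at a time.
The size bound holds because $\kappa_0$ is inaccessible.
\end{proof}

\begin{prop}\label{prop:section}
If $\Th$ has a regular presentation, then $\CS \to \Th$ has a section.
\end{prop}
\begin{proof}
We interpret the signature in $\CS$, over its interpretation in $\Th$, one step at a time.
\begin{description}
\item[Binder-free part]
The functor $\delta\Gamma = (\Gamma,F\Gamma,(F\Gamma)^{\Delta^1})$ preserves the terminal object, display maps and their pullbacks.
Consider the contexts and types of $\CS$ equipped with an isomorphism to $\delta$ of their projection, lying over the identity.
With the substitutions and terms that respect these isomorphisms, they form a CwF with $\Unit$, $\Sigma$ and representable types.
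Its projection to $\Th$ is surjective on types and on representable types, and bijective on terms.
So the sorts, operations and equations of a binder-free signature all lift to it, and hence to $\CS$.

\item[Case (R0)] Use Lemmas~\ref{lem:lift-types} and~\ref{lem:lift-terms}.

\item[Case (R1)]
The interpretation of $m$ has a retraction, so its components are monomorphisms and its image is a piece.
The interpretation of $w$ is a lift of $t$ over that piece, since $t[m] = w$ holds in $\Th$.
Extend it by Lemma~\ref{lem:lift-terms}.

\item[Case (R2)] Use the lifts of Lemma~\ref{lem:lift-family} at level $i$.

\item[Case (R3)]
The interpretation of $B$ is $i$-small.
Lemma~\ref{lem:lift-family} provides lifts of $c$ and of the isomorphism.

\item[Case (R4)]
Apply Lemma~\ref{lem:constructors} to $Q = F(\itm_i(N))$, with the algebra structure given by the constructors.
Then $(\itm_i(N),Z,Z^{\Delta^1})$ is an $i$-small closed type of $\CS$, and $a$ lifts the constructors to it.
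By Lemma~\ref{lem:lift-family}, we can lift $N$ so that $\itm_i(N)$ is isomorphic to this type.

\item[Case (R5)]
For a subobject $Z' \subseteq Z$, let $[Z']$ be the piece $(\Theta_1 \times Z',\ \Theta_R \times (Z')^{\Delta^1})$ of the context of $e$.
This assignment preserves intersections and unions of chains.
We construct compatible lifts of $e$ over the pieces $[Z_\beta]$, each of which satisfies the equations at the constructors that land in $Z_\beta$.
We start with the empty lift, and take unions at limit stages.

At a successor stage, let $C$ be the intersection of $Z_{\beta+1}$ with the image of $a$.
Then $C \cong a^{-1}(Z_{\beta+1}) \subseteq HZ_\beta$, and $(-)^{\Delta^1}$ commutes with $H$.
So the right-hand sides of the equations, evaluated using the lift over $[Z_\beta]$, define a pair of maps on $[C]$.
This pair is a lift of $e$, because the equations hold in $\Th$.
It agrees with the previous lift on $[C \cap Z_\beta]$ by the induction hypothesis.
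We obtain a lift over the piece $[C] \cup [Z_\beta]$, which extends to $[Z_{\beta+1}]$ by Lemma~\ref{lem:lift-terms}.
\qedhere
\end{description}
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $\Th$ be an externally univalent SOGAT with a regular presentation.
There are a model $\CC$ of HoTT and a $\reppre$-CwF morphism $G : \Th \to \CC$ such that:
\begin{enumerate}
\item $G$ is a univalent internal model, and weakly preserves identity types;
\item $G$ is bijective on terms up to identification;
\item $G$ factors through a sub-CwF of $\CC$ with strictly stable identity types, onto which it is essentially surjective on types and on representable types.
\end{enumerate}
Thus $\Th$ satisfies the strictification and weak embedding conjectures.
\end{thm}
\begin{proof}
The functor $X \mapsto X_1$ from $\CS$ to $\CE$ preserves the terminal object, display maps, their pullbacks and $\Pirep$-types up to isomorphism.
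Equip each context or type of $\CS$ with a context or type of $\CC$ that is isomorphic to its image.
This defines a $\reppre$-CwF $\CS'$ with strict morphisms to $\CS$ and to $\CC$.
The first of these is surjective on types and on representable types, and bijective on terms.
Since a SOGAT has no equations between types, the section of Proposition~\ref{prop:section} lifts to $\CS'$.
Let $G$ be the composite $\Th \to \CS' \to \CC$.

The legs of the spans form a natural zigzag of weak equivalences between $F$ and $G$.
By Proposition~\ref{prop:yoneda}, $G$ induces a fully faithful functor on $L\Th$ that preserves finite limits and dependent products along representable display maps.
In particular, $G$ preserves contractible types.
Applied to the singleton types of $\sim$ and of $\Id$, this gives (1).
In both $\Th$ and $\CC$, terms up to identification are the components of a space of sections.
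So full faithfulness gives (2).

For (3), keep the contexts of $\CC$ that are weakly equivalent to some $G\Gamma$, and the types whose extended context also has this property.
Call such a type representable if its display map is equivalent, as an arrow, to the image of a representable display map.
By full faithfulness, every map between these contexts is equivalent to the image of a substitution.
The preservation properties above then show that the types are closed under substitution, $\Unit$, $\Sigma$, $\Id$ and $\Pirep$, and that the representable types are closed under substitution, $\Unit$ and $\Sigma$.

A type of this sub-CwF over $G\Gamma$ corresponds to an object of $L\Th/\Gamma$.
By Proposition~\ref{prop:localization}, it is therefore equivalent to the image of a type over $\Gamma$.
If it is representable, then this object is equivalent to a pullback of a representable display map, so we can choose that type to be representable.
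\end{proof}

\begin{rem}\label{rem:zigzag}
Regularity was only used to obtain a section of $\CS \to \Th$.
For every externally univalent $\Th$, we have strict morphisms $\Th \leftarrow \CS' \to \CC$.
The left one is surjective on types, representable types and terms, and the right one is naturally equivalent to its composite with $F$.
So Theorem~\ref{thm:main} also holds for all cofibrant SOGATs in the sense of \cite{Boc22}.
For $\Tx$, Theorem~\ref{thm:counterexample} shows that the left morphism has no section.
\end{rem}

\section{Applications}\label{sec:applications}

\subsection{First-order theories and theories without equations}

\begin{cor}
The strictification and weak embedding conjectures hold for every externally univalent SOGAT that is first-order, or that has no equations.
\end{cor}
\begin{proof}
A first-order signature is binder-free.
A signature without equations only uses (R0).
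\end{proof}

The counterexample lies just outside this class.
Equation \eqref{eq:rigid} is the only part of the signature of $\Tx$ that uses a $\Pirep$-type.
If it is removed, the proof of Proposition~\ref{prop:univalent} is unchanged, and Theorem~\ref{thm:main} applies.

\subsection{Type theories}

\begin{thm}\label{thm:type-theories}
The strictification and weak embedding conjectures hold for the theory of categories, and for all the type theories proven externally univalent in \cite[\S8]{Boc22}.
These have identity types and may have unit types, $\Sigma$-types, $\Pi$-types, empty types, booleans and natural numbers, each with judgmental or with propositional computation rules.
They may also have a hierarchy of Tarski universes, Uniqueness of Identity Proofs, and axioms such as univalence.
\end{thm}
\begin{proof}
The theory of categories is first-order.
For the type theories, we exhibit regular presentations.
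The sorts of types and terms are introduced by (R2).
Empty types, axioms, Uniqueness of Identity Proofs, and all type formers with propositional rules use (R0).

Unit types, $\Sigma$-types and $\Pi$-types with $\beta$- and $\eta$-rules use (R3), and so do the lifting operations between universe levels.
The judgmental computation rule of identity types is an instance of (R1) for the substitution
\[ (A,x,P,d) \mapsto (A,x,P,d,x,\irefl), \]
which is a section of a projection.
Booleans and natural numbers use (R4).
Their eliminators use (R5), including the large ones, since the type $A$ in (R5) is arbitrary.

Finally, the universes $\mathbf{U}_i$ and their codes $\mathbf{u}_i$ use (R0).
The decoding operation with its equation $\mathbf{El}(\mathbf{u}_i) = \mathbf{U}_i$ uses (R1), because any substitution out of the empty context has a retraction.
\end{proof}

This justifies using HoTT as a metalanguage for these theories.
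Let $\mathrm{HoTT}[\Th]$ be the extension of HoTT by the signature of $\Th$, with its equations as judgmental equalities, and by axioms stating that this internal model is univalent.

\begin{cor}
Let $\Th$ be an externally univalent SOGAT with a regular presentation.
A type of $\Th$ is inhabited in $\mathrm{HoTT}[\Th]$ if and only if it is inhabited in $\Th$.
This conclusion fails for $\Tx$.
\end{cor}
\begin{proof}
The morphism $G$ of Theorem~\ref{thm:main} makes $\CC$ a model of $\mathrm{HoTT}[\Th]$.
So a term of $\mathrm{HoTT}[\Th]$ yields a term of $\CC$, and then a term of $\Th$.
The converse is immediate.
The last statement follows from Lemmas~\ref{lem:empty} and~\ref{lem:collapse}.
\end{proof}

\section{Future work}

\subsection{An exact criterion}
Regularity is a sufficient condition, and we have not characterized the externally univalent SOGATs that embed into HoTT.
We do not know whether the syntactic conditions (A1)--(A3) of \cite{Boc22} are sufficient.
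We also leave open the case of theories with arbitrary equations in which every sort is representable.

\subsection{A constructive embedding}
Theorem~\ref{thm:main} relies on classical homotopy theory and on inaccessible cardinals.
A constructive proof would give a procedure that translates constructions in $\mathrm{HoTT}[\Th]$ back into terms of $\Th$.

\begin{thebibliography}{vdBM18}

\bibitem[BHH17]{BHH17} I.~Barnea, Y.~Harpaz and G.~Horel. Pro-categories in homotopy theory. \emph{Algebr. Geom. Topol.} 17, 2017.

\bibitem[vdB18]{vdB18} B.~van den Berg. Path categories and propositional identity types. \emph{ACM Trans. Comput. Log.} 19, 2018.

\bibitem[vdBM18]{vdBM18} B.~van den Berg and I.~Moerdijk. Exact completion of path categories and algebraic set theory, Part I. \emph{J. Pure Appl. Algebra} 222, 2018.

\bibitem[Boc21]{Boc21} R.~Bocquet. Strictification of weakly stable type-theoretic structures using generic contexts. arXiv:2111.10862, 2021.

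\bibitem[Boc22]{Boc22} R.~Bocquet. External univalence for second-order generalized algebraic theories. arXiv:2211.07487, 2022.

\bibitem[Boc23]{Boc23} R.~Bocquet. Strict Rezk completions of models of HoTT and homotopy canonicity. Preprint, 2023.

\bibitem[BK72]{BK72} A.~K. Bousfield and D.~M. Kan. \emph{Homotopy Limits, Completions and Localizations}. Lecture Notes in Mathematics 304, Springer, 1972.

\bibitem[Che22]{Che22} E.~M. Cherradi. Interpreting type theory in a quasicategory: a Yoneda approach. arXiv:2207.01967, 2022.

\bibitem[Che25]{Che25} E.~M. Cherradi. Internal languages of locally cartesian closed $(\infty,1)$-categories. arXiv:2509.03371, 2025.

\bibitem[Cis19]{Cis19} D.-C. Cisinski. \emph{Higher Categories and Homotopical Algebra}. Cambridge University Press, 2019.

\bibitem[DK80]{DK80} W.~G. Dwyer and D.~M. Kan. Function complexes in homotopical algebra. \emph{Topology} 19, 1980.

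\bibitem[Hof94]{Hof94} M.~Hofmann. On the interpretation of type theory in locally cartesian closed categories. In \emph{Computer Science Logic}, 1994.

\bibitem[HS98]{HS98} M.~Hofmann and T.~Streicher. The groupoid interpretation of type theory. In \emph{Twenty-Five Years of Constructive Type Theory}, Oxford University Press, 1998.

\bibitem[KL18]{KL18} K.~Kapulkin and P.~L. Lumsdaine. The homotopy theory of type theories. \emph{Adv. Math.} 337, 2018.

\bibitem[KL21]{KL21} K.~Kapulkin and P.~L. Lumsdaine. Homotopical inverse diagrams in categories with attributes. \emph{J. Pure Appl. Algebra} 225, 2021.

\bibitem[KS19]{KS19} K.~Kapulkin and K.~Szumi{\l}o. Internal languages of finitely complete $(\infty,1)$-categories. \emph{Selecta Math.} 25, 2019.

\bibitem[LW15]{LW15} P.~L. Lumsdaine and M.~A. Warren. The local universes model: an overlooked coherence construction for dependent type theories. \emph{ACM Trans. Comput. Log.} 16, 2015.

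\bibitem[Lur09]{Lur09} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.

\bibitem[MRV14]{MRV14} M.~Makkai, J.~Rosick\'y and L.~Vok\v{r}\'inek. On a fat small object argument. \emph{Adv. Math.} 254, 2014.

\bibitem[Mar26]{Mar26} Y.~Maruyama. Homotopy type theory and elementary $\infty$-toposes: proof of the internal language conjecture. arXiv:2612.00624, 2026.

\bibitem[NU22]{NU22} H.~K. Nguyen and T.~Uemura. $\infty$-type theories. Preprint, 2022.

\bibitem[OS26]{OS26} D.~Otten and M.~Spadetto. The biequivalence of path categories and axiomatic Martin-L\"of type theories. In \emph{Computer Science Logic}, 2026. arXiv:2503.15431.

\bibitem[Pet26]{Pet26} M.~Petrowitsch. Homotopy type theory as the internal language of elementary $\infty$-toposes. arXiv:2612.10708, 2026.

\bibitem[Shu15]{Shu15} M.~Shulman. Univalence for inverse diagrams and homotopy canonicity. \emph{Math. Structures Comput. Sci.} 25, 2015.

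\bibitem[Shu19]{Shu19} M.~Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004, 2019.

\end{thebibliography}

\end{document}
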